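\documentclass[notitlepage,prx,aps,10pt,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\coh}{\mathfrak{C}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Amplifiers that share a gain reservoir can create unbounded coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coherence $\coh$ of a beam is the mean number of photons in its most populated mode. Ostrowski \emph{et al.} recently showed that a cascade of linear amplifiers storing $\mu$ photons on average can reach $\coh\approx e^{4\mu}$. We show that if the amplifiers share one gain reservoir, $\coh$ is \emph{unbounded} at any fixed $\mu>0$. With $N$ amplifiers it approaches $T_N(1+2\mu/N)^2-1$, where $T_N$ is a Chebyshev polynomial, and we prove that no linear $N$-mode device does better. This also refutes a conjectured bound on $\coh$ in terms of the exponential of the device's entropy. What does limit $\coh$ is the largest number $m$ of photons that the device can hold. Over all such devices, linear or not, the best coherence lies between $2^{m-3}$ and $9^{m+1}/4$.
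\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A laser puts a very large number of photons into a single mode of its output beam. Mandel called this number the photon degeneracy~\cite{Mandel}. Baker \emph{et al.}~\cite{Baker} named it the coherence, $\coh$, and asked how large it can be when the source stores $\mu$ excitations on average. Their answer rests on four conditions:
\begin{enumerate}
\item \textbf{One-dimensional beam.} The output is a single field $\hat b(t)$, with $[\hat b(t),\hat b^\dagger(s)]=\delta(t-s)$.
\item \textbf{Endogenous phase.} The device has an excitation number $\hat n$ with non-negative integer spectrum. Applying $e^{i\theta\hat n}$ to the device at one time has the same effect as shifting by $\theta$, at any later time, the phases of both the device and the beam emitted in between.
\item \textbf{Stationarity.} The device and beam have a unique stationary long-time limit, in which $\langle\hat n\rangle=\mu$.
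\item \textbf{Glauber ideality.} The first- and second-order coherence functions are close to those of a coherent state with a diffusing phase.
\end{enumerate}
Under these conditions $\coh\lesssim2.97\mu^4$, and the fourth power can be achieved~\cite{Baker}. A standard laser gives $8\mu^2$. Later work extended the $\mu^4$ limit to sub-Poissonian beams~\cite{SubP} and proposed an optical-frequency laser with $\coh\propto\mu^{8/3}$~\cite{Somech}.

Ostrowski, Pantaleoni, Wiseman and Berry~\cite{OPWB} found that much more is possible without Condition 4. They cascaded $N$ linear amplifiers of increasing bandwidth, each with its own gain reservoir, and obtained
\begin{equation}\label{eq:old}
\coh\to\left(1+\frac{2\mu}{N}\right)^{2N}-1 .
\end{equation}
This increases to $e^{4\mu}-1$ as $N\to\infty$, and is the best previous result that we know of. They also conjectured that Conditions 1--3 imply $\coh=O(D^4)$, with $D$ an effective dimension of the device, which for their cascade they took to be the exponential of its von Neumann entropy.

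In this article we determine the exact limit for linear devices, and it lies far above Eq.~\eqref{eq:old}. Among linear devices with $N$ modes and mean photon number at most $\mu$,
\begin{equation}\label{eq:main}
\sup\coh=\sinh^2\!\left(2N\arsinh\sqrt{\mu/N}\right)=T_N\!\left(1+\frac{2\mu}{N}\right)^{2}-1 ,
\end{equation}
where $T_N(\cosh x)=\cosh Nx$. For fixed $\mu>0$ this grows as $\frac14e^{4\sqrt{N\mu}}$, without bound. The supremum is approached by the amplifiers of Ref.~\cite{OPWB}, once they are coupled to a common gain reservoir with alternating signs. We then ask what does bound $\coh$ under Conditions 1--3. The von Neumann entropy does not. A cap $\hat n\le m$ does, and the optimal coherence is exponential in $m$. To our knowledge this is the first upper bound on $\coh$ that assumes neither particular beam statistics nor a particular form for the couplings.

Two points should be made at the outset. The first concerns the accounting of $\mu$. Our cascade is described by a phase-invariant master equation for $N$ cavities, all of whose photons are counted. The shared reservoir is Markovian, so it stores no phase, and no external phase reference is used. The second concerns what is already known. That squeezing parameters add when signal and idler both pass through successive amplifiers is the principle of the SU(1,1) interferometer~\cite{Yurke}, and networks of such amplifiers have been studied as sources of entanglement~\cite{Shi}. What is new here is the cost of this arrangement in stored photons, its optimality, and the bounds for general devices.

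Section~\ref{sec:model} introduces linear devices and the shared-reservoir cascade. Section~\ref{sec:opt} establishes Eq.~\eqref{eq:main} and its asymptotics. Section~\ref{sec:bounds} treats entropy and capped photon number, and Sec.~\ref{sec:two} gives exact results for two amplifiers. Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

\section{Cascaded amplifiers with a shared reservoir}\label{sec:model}

\subsection{Model}

Let $\hat a=(\hat a_1,\dots,\hat a_N)^T$ and $\hat n=\sum_j\hat a_j^\dagger\hat a_j$. By a \emph{linear device} we mean one with master equation
\begin{equation}\label{eq:me}
\dot\rho=-i\Big[\sum_{jk}\Omega_{jk}\hat a_j^\dagger\hat a_k,\rho\Big]+\sum_{k=1}^p\mathcal D[(K\hat a)_k]\rho+\sum_{l=1}^q\mathcal D[(J\hat a)_l^\dagger]\rho ,
\end{equation}
where $\mathcal D[\hat c]\rho=\hat c\rho\hat c^\dagger-\frac12\{\hat c^\dagger\hat c,\rho\}$. The Hermitian matrix $\Omega$, the $p\times N$ loss matrix $K$ and the $q\times N$ gain matrix $J$ are arbitrary. The beam is the output of the first loss channel, so Condition 1 holds. Condition 2 holds because the Hamiltonian conserves $\hat n$, each jump operator changes it by a definite amount, and the output operator lowers it by one. The cascade of Ref.~\cite{OPWB} has $p=1$, $q=N$ and diagonal $J$.

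Define
\begin{equation}
M=\begin{pmatrix}K\\J\end{pmatrix},\qquad \Sigma=\diag(1_p,-1_q),\qquad A=-i\Omega-\tfrac12M^\dagger\Sigma M .
\end{equation}
For Condition 3 we require every eigenvalue of $A$ to have negative real part. The Langevin equation and input-output relation~\cite{GC} are
\begin{equation}
\frac{d\hat a}{dt}=A\hat a-M^\dagger\Sigma\hat u_{\rm in},\qquad \hat u_{\rm out}=\hat u_{\rm in}+M\hat a .
\end{equation}
The first $p$ entries of $\hat u_{\rm in}$ are annihilation operators of vacuum fields. The last $q$ are creation operators of vacuum fields, which model inverted baths or idlers. In the frequency domain $\hat u_{\rm out}=S(\omega)\hat u_{\rm in}$, with
\begin{equation}\label{eq:S}
S(\omega)=1-M(-i\omega-A)^{-1}M^\dagger\Sigma .
\end{equation}

For any stationary beam, the coherence is the peak of the power spectrum~\cite{Baker},
\begin{equation}\label{eq:cohdef}
\coh=\max_\omega\mathcal S(\omega),\qquad
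\mathcal S(\omega)=\int_{-\infty}^\infty d\tau\,e^{-i\omega\tau}\langle\hat b^\dagger(\tau)\hat b(0)\rangle .
\end{equation}
Only the gain inputs contribute to normally ordered moments, so a linear device has $\mathcal S(\omega)=\sum_{l=1}^q|S_{1,p+l}(\omega)|^2$. Its stationary state is Gaussian and phase invariant, with covariance matrix $P_{jk}=\langle\hat a_k^\dagger\hat a_j\rangle$ and $\mu=\Tr P$. This matrix obeys
\begin{equation}\label{eq:lyap}
AP+PA^\dagger=-J^\dagger J,\qquad A(P+1)+(P+1)A^\dagger=-K^\dagger K .
\end{equation}
The first equation expresses stationarity, and the second follows on adding $A+A^\dagger=J^\dagger J-K^\dagger K$.

\subsection{Coherence and mean photon number}

Take $p=q=1$, and choose a squeezing parameter $r>0$ and a bandwidth ratio $\Lambda>1$. Set
\begin{equation}
\ell_j=\Lambda^{j-1}\ell_1,\qquad r_j=(-1)^jr,\qquad w_j=(\cosh r_j,\ \sinh r_j)^T .
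\end{equation}
Let the $j$-th column of $M$ be $\sqrt{\ell_j}\,w_j$. Let $\Omega_{jj}=0$, and $\Omega_{jk}=-\frac i2\sqrt{\ell_j\ell_k}\,w_j^T\Sigma w_k$ for $j>k$. Then $A$ is lower triangular, with
\begin{equation}\label{eq:Acasc}
A_{jj}=-\ell_j/2,\qquad A_{jk}=-\sqrt{\ell_j\ell_k}\,w_j^T\Sigma w_k\quad(j>k),
\end{equation}
and the device is stable. It is a cascaded system~\cite{Casc} in which amplifier $j$ has loss rate $\ell_j\cosh^2r$ and gain rate $\ell_j\sinh^2r$, and passes \emph{both} of its output fields to amplifier $j+1$. Equivalently, it is a set of cavities with beam-splitter couplings, one collective loss and one collective gain.

The scattering matrix is $S=S_N\cdots S_1$, where
\begin{equation}\label{eq:Sj}
S_j(\omega)=1-\frac{\ell_j\,w_jw_j^T\Sigma}{\ell_j/2-i\omega}
=B(r_j)\diag\!\left(-\frac{\ell_j/2+i\omega}{\ell_j/2-i\omega},\,1\right)B(-r_j),\qquad
B(r)=\begin{pmatrix}\cosh r&\sinh r\\ \sinh r&\cosh r\end{pmatrix}.
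\end{equation}
In particular $\|S_j(\omega)\|\le e^{2r}$. Since $\Sigma B(-r)=B(r)\Sigma$, we have $S_j(0)=-B(2r_j)\Sigma$. In the product each $\Sigma$ undoes one alternation of sign, leaving $S(0)=(-1)^NB(2Nr_N)\Sigma^N$. No other frequency gives a larger $|S_{12}|$, by Eq.~\eqref{eq:block} below. Hence, for every $\Lambda$,
\begin{equation}\label{eq:Ccasc}
\coh=\sinh^2(2Nr).
\end{equation}

The photon number in cavity $j$ is $P_{jj}=\|f_j\|_2^2$, where the norm is that of $L^2(d\omega/2\pi)$ and
\begin{equation}
f_j(\omega)=\frac{\sqrt{\ell_j}}{\ell_j/2-i\omega}\,w_j^T\Sigma\,S_{j-1}\cdots S_1\begin{pmatrix}0\\1\end{pmatrix}.
\end{equation}
Insert the identity $S_{j-1}\cdots S_1=1+\sum_{k<j}S_{j-1}\cdots S_{k+1}(S_k-1)$. The leading $1$ gives a function of norm $\sinh r$. In term $k$, the prefactor is at most $2/\sqrt{\ell_j}$, the function $\ell_k/(\ell_k/2-i\omega)$ has norm $\sqrt{\ell_k}$, and $\|w_j\|\|w_k\|=\cosh2r\le e^{2r}$. That term therefore has norm at most $2x^{j-k}\sinh r$, where $x=e^{2r}/\sqrt\Lambda$. For $x<1$, the triangle inequality and the geometric series give
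\begin{equation}\label{eq:mucasc}
\mu\le N\sinh^2 r\left(\frac{1+x}{1-x}\right)^2 .
\end{equation}
The correction factor does not depend on $N$, and tends to $1$ as $\Lambda\to\infty$.

These formulas explain the advantage of sharing the reservoir. A weak amplifier stores about $r^2$ photons. With independent reservoirs, it adds $\ln\cosh2r\approx2r^2$ to the logarithm of the amplitude gain, so that this logarithm is tied to $\mu$. With a shared reservoir it adds $2r$, and $Nr$ can be large while $Nr^2$ is small.

\section{Optimal coherence and its asymptotics}\label{sec:opt}

Consider any linear device, and let $\mu_1,\dots,\mu_N$ be the eigenvalues of its covariance matrix $P$. In Appendix~\ref{app:linear} we prove that
\begin{equation}\label{eq:linbound}
\coh\le\sinh^2\Big(2\sum_{j=1}^N\arsinh\sqrt{\mu_j}\Big).
\end{equation}
This allows any number of reservoirs and any couplings of the form \eqref{eq:me}, including coherent feedback loops. The proof shows that, at a fixed frequency, $S(\omega)$ is a product of $N$ single-amplifier scattering matrices with photon numbers $\mu_j$. The result is a hyperbolic counterpart of a bound in control theory, which limits the peak gain of a stable, strictly proper system by twice the sum of its Hankel singular values~\cite{Glover}. The idea of removing one mode at a time comes from that setting.

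The function $\arsinh\sqrt{t}$ is increasing and concave, since its derivative is $1/(2\sqrt{t(1+t)})$. So Eq.~\eqref{eq:linbound} shows that the right-hand side of Eq.~\eqref{eq:main} is an upper bound. Conversely, take any $r$ with $N\sinh^2r<\mu$. By Eq.~\eqref{eq:mucasc}, the cascade stores at most $\mu$ photons once $\Lambda$ is large enough, and its coherence is $\sinh^2(2Nr)$. Letting $\sinh r\to\sqrt{\mu/N}$ proves the first equality in Eq.~\eqref{eq:main}. The second follows from $\cosh2r=1+2\sinh^2r$.

For $t>1$ and $N\ge2$ we have $T_N(t)=\sum_k\binom N{2k}t^{N-2k}(t^2-1)^k>t^N$. Thus Eq.~\eqref{eq:main} exceeds Eq.~\eqref{eq:old} for every $N\ge2$ and every $\mu>0$. Its two limiting forms are
\begin{align}
\sup\coh&\sim4^{N-1}(2\mu/N)^{2N} &&(N\text{ fixed},\ \mu\to\infty),\label{eq:fixedN}\\
\sup\coh&\sim\tfrac14\exp\big(4\sqrt{N\mu}\big) &&(\mu\text{ fixed},\ N\to\infty).
\end{align}
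Table~\ref{tab} compares the two cascades at $\mu=1$. Three amplifiers with a shared reservoir already outperform any number with independent reservoirs.

\begin{table}[h]
\caption{\label{tab}Limiting coherence with one stored photon on average.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$N$&1&2&3&10&$\infty$\\ \hline
Independent reservoirs, Eq.~\eqref{eq:old}&8&15&20.4&37.3&53.6\\
Shared reservoir, Eq.~\eqref{eq:main}&8&48&182&$6.4\times10^4$&$\infty$
\end{tabular}
\end{ruledtabular}
\end{table}

The divergence does not need a large ratio between neighbouring bandwidths. Fix any $\Lambda>1$ and any $0<\vartheta<(\sqrt\Lambda-1)/(\sqrt\Lambda+1)$, and set $\sinh r=\vartheta\sqrt{\mu/N}$. For large $N$, Eq.~\eqref{eq:mucasc} shows that at most $\mu$ photons are stored, while $\coh\sim\frac14\exp(4\vartheta\sqrt{N\mu})$. The overall ratio $\ell_N/\ell_1=\Lambda^{N-1}$ still grows exponentially, as it does in Ref.~\cite{OPWB}, and this would restrict $N$ in practice.

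\section{Which resources bound \texorpdfstring{$\coh$}{C}?}\label{sec:bounds}

\subsection{Entropy and effective dimension}

After diagonalising $P$, the stationary state of a linear device is a product of thermal states with means $\mu_j$. Its R\'enyi entropies are
\begin{equation}
H_\alpha=\frac{\ln\Tr\rho^\alpha}{1-\alpha}=-\frac1{1-\alpha}\sum_j\ln\left[(1+\mu_j)^\alpha-\mu_j^\alpha\right].
\end{equation}
Each defines an effective dimension $D_\alpha=e^{H_\alpha}$. The one used in Ref.~\cite{OPWB} is $D_1$, from the von Neumann entropy.

Take our cascade with fixed $\Lambda>1$ and $r=\sqrt{\ln N}/N$. Then $\coh=\sinh^2(2\sqrt{\ln N})\to\infty$, while $\mu=O(N^{-1}\ln N)\to0$. For $\frac12<\alpha<1$ and $\mu<1$,
\begin{equation}
H_\alpha\le-\frac{\sum_j\ln(1-\mu_j^\alpha)}{1-\alpha}\le\frac{N^{1-\alpha}\mu^\alpha}{(1-\alpha)(1-\mu^\alpha)}=O\big(N^{1-2\alpha}\ln^\alpha N\big)\to0 .
\end{equation}
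Since $H_\alpha$ is non-increasing in $\alpha$, we have $D_\alpha\to1$ for all $\alpha>\frac12$. \emph{The conjecture $\coh=O(D^4)$ is therefore false for $D=D_1$}, and no other power of $D_1$ would repair it. The order $\alpha=\frac12$ is exactly where this failure stops. There $H_{1/2}=2\sum_j\arsinh\sqrt{\mu_j}$, so Eq.~\eqref{eq:linbound} says that every linear device obeys
\begin{equation}
\coh\le\tfrac14\big(D_{1/2}-D_{1/2}^{-1}\big)^2 .
\end{equation}

One might suspect that the mean $\mu$ is hiding rare periods of large photon number, as it would for a bright source that is seldom switched on. That is not the mechanism here. For $\lambda>0$ with $(e^\lambda-1)\mu<1$,
\begin{equation}
\langle e^{\lambda\hat n}\rangle=\prod_j\big[1-(e^\lambda-1)\mu_j\big]^{-1}\le\big[1-(e^\lambda-1)\mu\big]^{-1}.
\end{equation}
Along the sequence above this tends to $1$ for every $\lambda$. So no moment of $\hat n$, and no exponential moment, bounds the coherence.

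\subsection{A cap on the excitation number}

We now drop linearity. Let $\coh_{\max}(m)$ be the supremum of $\coh$ over all devices that satisfy Conditions 1--3 and for which $\hat n$ has spectrum in $\{0,\dots,m\}$. The device is understood to include every system that retains a memory, and the eigenvalues of $\hat n$ may have any degeneracy. For $m\ge1$,
\begin{equation}\label{eq:cap}
2^{m-3}\le\coh_{\max}(m)\le\tfrac14\big(3^{m+1}-1\big)^2 .
\end{equation}
Thus $\ln\coh_{\max}(m)=\Theta(m)$: an exponential law is the true limit when the resource is the largest photon number.

The upper bound is proved in Appendix~\ref{app:upper}. If everything that the device exchanges with its other reservoirs is recorded, the number of photons emitted up to time $t$ is confined to a corridor of width about $m$ around a known function. Removing one photon from the beam shifts the count at all later times. We show that this costs an amount controlled by the same problem for a corridor that is narrower by one, and conclude by induction. The lower bound is proved in Appendix~\ref{app:lower}, by replacing each cavity in our cascade with a two-level atom.

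The upper bound needs only that the spectrum of $\hat n$ contains no run of more than $m+1$ consecutive integers. In particular, every device with Hilbert space dimension $D$ has
\begin{equation}\label{eq:dim}
\coh\le\tfrac14\big(3^D-1\big)^2 .
\end{equation}
So the literal dimension does bound the coherence. We have not been able to decide whether the right-hand side can be replaced by $O(D^4)$.

\section{Exact results for two amplifiers}\label{sec:two}

For $N=2$ the photon number can be found exactly at any bandwidth ratio. Write $g=\cosh2r$, so that $g^2$ is the intensity gain of either amplifier alone. From Eq.~\eqref{eq:Acasc}, $A_{21}=-g\sqrt{\ell_1\ell_2}$. Solving the first of Eqs.~\eqref{eq:lyap} entry by entry gives
\begin{equation}
P_{11}=\frac{g-1}2,\qquad P_{21}=-\frac{\sqrt\Lambda\,(g^2-1)}{1+\Lambda},\qquad P_{22}=\frac{g-1}2+\frac{2g(g^2-1)}{1+\Lambda}.
\end{equation}
Together with Eq.~\eqref{eq:Ccasc}, this yields
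\begin{equation}
\coh=4g^2(g^2-1),\qquad\mu=g-1+\frac{2g(g^2-1)}{1+\Lambda}.
\end{equation}

For $1\ll g^2\ll\Lambda$ we obtain $\coh\sim4\mu^4$, as in Eq.~\eqref{eq:fixedN}. This is above the limit $2.97\mu^4$ for Glauber-ideal beams, whereas two amplifiers with independent reservoirs reach $\mu^4$. The advantage persists for moderate parameters. The example in Ref.~\cite{OPWB} with bandwidth ratio $100$ and $\mu\approx2.35$ has $\coh=99$. Taking $\Lambda=100$ and $g^2=8.5$ here gives $\mu\approx2.35$ and $\coh=255$.

\section{Conclusion}\label{sec:conc}

Under Conditions 1--3, the mean photon number of a source places no limit on the coherence of its beam, even if the source is linear. For $N$ linear modes the exact limit is Eq.~\eqref{eq:main}, and it is approached by a cascade with a single gain reservoir. A cap on the photon number restores a limit for all devices, and that limit is exponential in the cap.

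Like that of Ref.~\cite{OPWB}, our beam has thermal intensity fluctuations and many coherence times, so it is not a substitute for an ideal laser beam. We have not analysed how parasitic loss or imperfect matching of the gain couplings would degrade the cascade.

Two mathematical questions remain. The growth rate of $\coh_{\max}(m)$ per excitation lies between $2$ and $9$, but its value is unknown. The conjecture of Ref.~\cite{OPWB} is open if $D$ is taken to be the literal dimension, or $D_{1/2}$. For general devices we have proved only Eq.~\eqref{eq:dim} in that direction.

\appendix

\section{The upper bound for linear devices}\label{app:linear}

Call a matrix $S$ $\Sigma$-unitary if $S\Sigma S^\dagger=\Sigma$. Then $S^{-1}=\Sigma S^\dagger\Sigma$, so $\|S^{-1}\|=\|S\|$. Let $S_{KJ}$ be the upper right $p\times q$ block. We first show that
\begin{equation}\label{eq:block}
\|S\|\le e^R\quad\Longrightarrow\quad\|S_{KJ}\|\le\sinh R .
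\end{equation}
The matrix $V=SS^\dagger$ has spectrum in $[e^{-2R},e^{2R}]$ and satisfies $V^{-1}=\Sigma V\Sigma$. Its upper left block therefore equals that of $(V+V^{-1})/2$, and is at most $\cosh2R$. By $\Sigma$-unitarity, that block is $1+2S_{KJ}S_{KJ}^\dagger$. This proves Eq.~\eqref{eq:block}. Since $\mathcal S(\omega)\le\|S_{KJ}(\omega)\|^2$, it remains to show that $S(\omega)$ is $\Sigma$-unitary with norm at most $\exp(2\sum_j\arsinh\sqrt{\mu_j})$.

A unitary change of mode basis leaves $S$ and $\hat n$ unchanged, so take $P=\diag(\mu_1,\dots,\mu_N)$. Let $Z_k$ be the leading $k\times k$ submatrix of $-i\omega-A$, and let $M_k$ consist of the first $k$ columns of $M$. All the $Z_k$ are invertible except at finitely many $\omega$, which we may exclude because $S(\omega)$ is continuous. Define
\begin{equation}
S^{(k)}=1-M_kZ_k^{-1}M_k^\dagger\Sigma ,
\end{equation}
so that $S^{(0)}=1$ and $S^{(N)}=S(\omega)$.

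Fix $k$, and drop the subscript on $Z$ and $M$. Let $K$, $J$ and $P$ likewise denote their restrictions to the first $k$ modes. Because $P$ is diagonal, Eqs.~\eqref{eq:lyap} survive the restriction:
\begin{equation}\label{eq:lyapk}
ZP+PZ^\dagger=J^\dagger J,\qquad Z(P+1)+(P+1)Z^\dagger=K^\dagger K,\qquad Z+Z^\dagger=M^\dagger\Sigma M .
\end{equation}
Let $e$ be the $k$-th basis vector, and put
\begin{equation}
\zeta=e^\dagger Z^{-1}e=\frac{\det Z_{k-1}}{\det Z_k}\ne0,\qquad v=M(Z^\dagger)^{-1}e .
\end{equation}
Block inversion gives $Z^{-1}-(Z_{k-1}^{-1}\oplus0)=Z^{-1}ee^\dagger Z^{-1}/\zeta$, whence $S^{(k-1)}=S^{(k)}+MZ^{-1}e\,v^\dagger\Sigma/\zeta$. The last of Eqs.~\eqref{eq:lyapk} gives
\begin{equation}
S^{(k)}v=v-MZ^{-1}(Z+Z^\dagger)(Z^\dagger)^{-1}e=-MZ^{-1}e .
\end{equation}
Therefore
\begin{equation}\label{eq:factor}
S^{(k-1)}=S^{(k)}F_k,\qquad F_k=1-vv^\dagger\Sigma/\zeta .
\end{equation}

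Split $v$ into its first $p$ and last $q$ entries, $v_K$ and $v_J$. Multiplying the first two of Eqs.~\eqref{eq:lyapk} by $e^\dagger Z^{-1}$ on the left and $(Z^\dagger)^{-1}e$ on the right gives
\begin{equation}
\|v_J\|^2=\mu_k(\zeta+\zeta^*),\qquad\|v_K\|^2=(\mu_k+1)(\zeta+\zeta^*).
\end{equation}
If $\zeta+\zeta^*=0$, then $v=0$ and $F_k=1$. Otherwise $v=\sqrt{\zeta+\zeta^*}\,(\xi\cosh s_k+\eta\sinh s_k)$, where $s_k=\arsinh\sqrt{\mu_k}$, and $\xi$ and $\eta$ are unit vectors in the loss and gain subspaces. Let $B$ act as $B(s_k)$ of Eq.~\eqref{eq:Sj} on the span of $\xi$ and $\eta$, and as the identity on its orthogonal complement. Then $v=\sqrt{\zeta+\zeta^*}\,B\xi$ and $\xi^\dagger B\Sigma=\xi^\dagger B^{-1}$, so
\begin{equation}
F_k=B\left[1-(1+\zeta^*/\zeta)\,\xi\xi^\dagger\right]B^{-1}.
\end{equation}
The bracket multiplies $\xi$ by the phase $-\zeta^*/\zeta$. It is unitary and commutes with $\Sigma$. Hence $F_k$ is $\Sigma$-unitary, with $\|F_k^{-1}\|\le e^{2s_k}$.

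By Eq.~\eqref{eq:factor}, $S(\omega)=F_1^{-1}\cdots F_N^{-1}$. This is $\Sigma$-unitary with norm at most $\exp(2\sum_ks_k)$, which proves Eq.~\eqref{eq:linbound}.

\section{The upper bound for a capped excitation number}\label{app:upper}

\subsection{Beams whose photon count is confined to a corridor}

A pure state of the beam on $[0,T]$ is a function $\psi(x)$ of finite sets $x$ of emission times. For an interval $I$, the operator $\hat b(I)=\int_I\hat b(s)\,ds$ acts as
\begin{equation}
(\hat b(I)\psi)(y)=\int_I\psi(y\cup\{s\})\,ds ,
\end{equation}
and $[\hat b(I),\hat b(I)^\dagger]=|I|$. Let $Q(t)$ be a right-continuous, integer-valued step function with finitely many jumps. Define the \emph{path} of $x$ by
\begin{equation}
h_x(t)=Q(t)-\big|x\cap[0,t]\big| .
\end{equation}
We ignore the null set of configurations with a photon at a jump of $Q$. Say that $\psi$ has \emph{width} $m$ if, for some $Q$, every $x$ in its support has $0\le h_x(t)\le m$ for all $t$. Put $z_m=(3^m-1)/2$. We will prove the following statement.

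\medskip\noindent
$(\mathrm A_m)$\quad \emph{If $\psi$ has width $m$, then $\|\hat b([0,T])\psi\|\le z_m\sqrt T\,\|\psi\|$.}
\medskip

The proof uses upcrossings, a device familiar from martingale theory. Suppose that $Q$ has only unit jumps. For integers $i<j$, an \emph{$(i,j)$-crossing} of a path $h$ is a pair of times $\sigma\le\tau$ such that $h$ steps from $i$ to $i+1$ at $\sigma$, steps from $j-1$ to $j$ at $\tau$, and satisfies $i<h<j$ on $[\sigma,\tau)$. We identify it with the interval $(\sigma,\tau)$. Distinct $(i,j)$-crossings of one path do not overlap. Upward steps occur only at jumps of $Q$, so there are finitely many possible endpoints.

An \emph{$(i,j)$-rule} $W$ assigns measurably to each $y$ either the empty set or one $(i,j)$-crossing of $h_y$. For any such assignment of intervals, define
\begin{equation}
(\hat b_W\psi)(y)=\int_{W(y)}\psi(y\cup\{s\})\,ds .
\end{equation}
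We prove $(\mathrm A_m)$ together with a statement that puts no restriction on the support of $\psi$.

\medskip\noindent
$(\mathrm B_m)$\quad \emph{For every $(i,i+m+1)$-rule $W$ and every $\psi$, $\|\hat b_W\psi\|\le z_m\sqrt T\,\|\psi\|$.}
\medskip

These operators map different photon-number sectors to different sectors. We may therefore take $\psi$ to have a definite photon number, which makes them bounded. We may also take $\psi\ge0$, since replacing $\psi$ by $|\psi|$ cannot decrease the left-hand sides. Statement $(\mathrm B_0)$ holds because an $(i,i+1)$-crossing has zero length.

\emph{$(\mathrm B_m)$ implies $(\mathrm A_m)$.} All paths in the support of $\psi$ have the same initial height and the same final height. By inserting intervals of vacuum, of arbitrarily small total length, we can split the jumps of $Q$ into unit jumps. In the same way we can add upward jumps at the two ends, so that every path starts at $0$ and ends at $m$. This changes neither the width nor the norms in $(\mathrm A_m)$.

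If $\psi(y\cup\{s\})\ne0$, then $h_y$ lies in $[0,m]$ before $s$ and in $[1,m+1]$ afterwards. It starts at $0$ and ends at $m+1$. Its last step from $0$ to $1$ thus precedes $s$, and its first step from $m$ to $m+1$ follows $s$. These two steps form a $(0,m+1)$-crossing that contains $s$ and depends only on $y$. Taking it as $W(y)$ gives $\hat b([0,T])\psi=\hat b_W\psi$.

\emph{$(\mathrm A_{m-1})$ and $(\mathrm B_{m-1})$ imply $(\mathrm B_m)$.} Let $j=i+m+1$ with $m\ge1$, and let $W(y)=(\sigma,\tau)$. Within $[\sigma,\tau]$, let $\tau'$ be the first time that $h_y$ equals $j-1$, and let $\sigma'$ be its last step from $i+1$ to $i+2$. Then $W_1(y)=(\sigma,\tau')$ is an $(i,j-1)$-crossing, and $W_2(y)=(\sigma',\tau)$ is an $(i+1,j)$-crossing. Let $W_3(y)=(\tau',\sigma')$ if $\tau'<\sigma'$, and let it be empty otherwise. The three intervals cover $W(y)$ up to endpoints. Applying $(\mathrm B_{m-1})$ to the first two gives
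\begin{equation}\label{eq:three}
\|\hat b_W\psi\|\le2z_{m-1}\sqrt T\,\|\psi\|+\|\hat b_{W_3}\psi\| .
\end{equation}

For each of the finitely many possible non-empty intervals $I$, let $Y_I$ be the set of $y$ with $W_3(y)=I$. Let $X_I$ be the set of $x$ for which $I$ is the gap between two consecutive $(i,j-1)$-crossings of $h_x$. We need two facts about these sets.

First, if $y\in Y_I$ and $s\in I$, then $x=y\cup\{s\}$ lies in $X_I$. Indeed, $h_x=h_y$ before $s$ and $h_x=h_y-1$ afterwards, so $W_1(y)$ and $W_2(y)$ are both $(i,j-1)$-crossings of $h_x$. None lies between them, because $h_x>i$ on $[\tau',s)$ and $h_x<j-1$ on $[s,\sigma')$. Writing $1_X$ for the projector onto functions supported on $X$, we conclude that
\begin{equation}
\hat b_{W_3}=\sum_I1_{Y_I}\,\hat b(I)\,1_{X_I}.
\end{equation}

Second, for $y\in Y_I$ the path $h_y$ starts $I$ at height $j-1$ and remains in $[i+1,j-1]$ throughout $I$. Any state $\phi$ supported on $Y_I$ therefore has width $m-1$ on $I$, for each configuration of the photons outside $I$. By $(\mathrm A_{m-1})$,
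\begin{equation}
\|\hat b(I)^\dagger\phi\|^2=|I|\,\|\phi\|^2+\|\hat b(I)\phi\|^2\le(1+z_{m-1}^2)\,|I|\,\|\phi\|^2 .
\end{equation}
Taking adjoints, $\|1_{Y_I}\hat b(I)\|^2\le(1+z_{m-1}^2)|I|$.

The sets $Y_I$ are disjoint, so the two facts give
\begin{equation}
\|\hat b_{W_3}\psi\|^2\le(1+z_{m-1}^2)\sum_I|I|\,\|1_{X_I}\psi\|^2\le(1+z_{m-1}^2)\,T\,\|\psi\|^2 .
\end{equation}
The last step holds because the gaps of any one path are disjoint, so their lengths sum to at most $T$. The constant in Eq.~\eqref{eq:three} is thus at most $2z_{m-1}+(1+z_{m-1}^2)^{1/2}\le3z_{m-1}+1=z_m$. This completes the induction.

\subsection{From Conditions 1--3 to a corridor}

Suppose that the spectrum of $\hat n$ has no run of more than $m+1$ consecutive integers. Let $\hat\beta=\int_0^Te^{i\omega t}\hat b(t)\,dt$, so that $\mathcal S(\omega)=\lim_{T\to\infty}\langle\hat\beta^\dagger\hat\beta\rangle/T$. Pointwise, $|\hat\beta\psi|\le\hat b([0,T])|\psi|$, so $(\mathrm A_m)$ also holds for $\hat\beta$.

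Divide $[0,T]$ into $2^k$ equal bins. Each bin is described by a channel from the device to the device and the new segment of beam. By Condition 2 this channel is phase covariant. Averaging over the phase shows that the Fourier components of its Kraus operators are again a set of Kraus operators~\cite{Gour}. So we may choose each Kraus operator to change the sum of $\hat n$ and the emitted photon number by a definite integer.

The stationary state is unique, so it commutes with $\hat n$. Decompose it into eigenstates of $\hat n$, and trace out the final device in an eigenbasis of $\hat n$. The state $\rho_T$ of the beam becomes a sum of terms $|\psi\rangle\langle\psi|$, one for each initial state, sequence of Kraus operators and final state. Each term comes with integers $Q_0,\dots,Q_{2^k}$ such that, on the support of $\psi$,
\begin{equation}
h_l:=Q_l-(\text{number of photons in the first $l$ bins})
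\end{equation}
is an eigenvalue of $\hat n$ for every $l$.

Split $\psi$ further according to which maximal run of consecutive eigenvalues contains each $h_l$. Two configurations that agree after one photon is deleted from each have values of $h_l$ that differ by at most one, and so lie in the same runs. Hence $\hat\beta$ maps different pieces to states with disjoint supports, and the pieces can be treated separately. In each piece, subtract from $Q_l$ the lowest member of the run. Then $0\le h_l\le m$ for all $l$.

Let $\Pi_k$ project onto configurations with at most one photon in each bin, and let $Q(t)$ jump only at the bin boundaries. After projection, the paths of each piece lie in $[-1,m]$ at all times, so the piece has width $m+1$. By $(\mathrm A_{m+1})$,
\begin{equation}
\Tr\big[\hat\beta^\dagger\hat\beta\,\Pi_k\rho_T\Pi_k\big]\le z_{m+1}^2\,T .
\end{equation}
As $k\to\infty$, $\Pi_k\to1$ strongly, because coincident emission times form a null set. Thus $\Pi_k\rho_T\Pi_k\to\rho_T$ in trace norm. The expectation of a positive operator is lower semicontinuous, so $\langle\hat\beta^\dagger\hat\beta\rangle\le z_{m+1}^2T$ for all $T$ and $\omega$. This proves the upper bound in Eq.~\eqref{eq:cap}, and also Eq.~\eqref{eq:dim}.

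\section{The lower bound for a capped excitation number}\label{app:lower}

Consider a finite-dimensional device with a number-conserving Hamiltonian and two jump operators. The output operator $\hat L$ lowers $\hat n$ by one, and the gain operator $\hat G$ raises it by one. Let $\mathcal K$ be the Heisenberg-picture generator. Call the device \emph{relaxing} if $0$ is a simple eigenvalue of $\mathcal K$ and all its other eigenvalues have negative real part. Such a device satisfies Conditions 1--3, and $\mathcal K$ is invertible on operators that lower $\hat n$ by one.

Put $\hat c=(\hat L,\hat G^\dagger)^T$, $\hat X=-\mathcal K^{-1}\hat c$ and $\Sigma=\diag(1,-1)$, and define
\begin{equation}
\Gamma_{ab}=\delta_{ab}-\langle[\hat X_a,\hat c_b^\dagger]\rangle\,\Sigma_{bb}.
\end{equation}
This $2\times2$ matrix plays the role of $S(0)$. The quantum regression theorem gives $\mathcal S(0)=\langle\hat X_1^\dagger\hat L+\hat L^\dagger\hat X_1\rangle$. For any $\hat O$, direct expansion gives Lindblad's identity~\cite{Lindblad}
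\begin{equation}
\mathcal K(\hat O^\dagger\hat O)-(\mathcal K\hat O^\dagger)\hat O-\hat O^\dagger\mathcal K\hat O=\sum_{\hat E=\hat L,\hat G}[\hat O,\hat E]^\dagger[\hat O,\hat E].
\end{equation}
Set $\hat O=\hat X_1$ and take the stationary expectation. The left-hand side becomes $\mathcal S(0)$, so by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:CGamma}
\coh\ge\mathcal S(0)\ge\big|\langle[\hat X_1,\hat G]\rangle\big|^2=|\Gamma_{12}|^2 .
\end{equation}

Now take a relaxing device, labelled $0$, and multiply its rates by $\epsilon^2$. Feed both its outputs into a two-level atom with lowering operator $\hat\sigma$ and jump operators $\hat L_{\rm a}=\hat\sigma\cos\theta$ and $\hat G_{\rm a}=\hat\sigma^\dagger\sin\theta$. The combined device is again of the above form, and its largest excitation number is greater by one. With $u=(\cos\theta,\sin\theta)^T$, it has~\cite{Casc}
\begin{equation}
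\hat c=\epsilon\hat c_0+u\hat\sigma,\qquad
\mathcal K\hat O=\epsilon^2\mathcal K_0\hat O+\mathcal K_{\rm a}\hat O+\epsilon\sum_{E=L,G}\left([\hat E_{\rm a}^\dagger,\hat O]\hat E_0+\hat E_0^\dagger[\hat O,\hat E_{\rm a}]\right).
\end{equation}
In particular,
\begin{equation}\label{eq:Ksigma}
\mathcal K\hat\sigma=-\tfrac12\hat\sigma+\epsilon\,[\hat\sigma^\dagger,\hat\sigma]\,u^T\Sigma\hat c_0 .
\end{equation}

Let $\mathbb E$ denote the partial expectation in the stationary state of the isolated atom, for which $\mathbb E\hat\sigma=0$ and $\mathbb E[\hat\sigma,\hat\sigma^\dagger]=\cos2\theta$. Call $\mathbb E\hat O$ the slow part of $\hat O$, and $(1-\mathbb E)\hat O$ its fast part. On slow operators $\mathcal K$ equals $\epsilon^2\mathcal K_0$ exactly, so $\mathcal K$ is block triangular. Its fast block is $\mathcal K_{\rm a}+O(\epsilon)$, and $\mathcal K_{\rm a}$ has eigenvalues $-\frac12$ and $-1$ on that block. The combined device is therefore relaxing for small $\epsilon$. Slow operators keep their stationary means. Fast operators have means $O(\epsilon)$, since each lies within $O(\epsilon)$ of the range of $\mathcal K$.

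The fast part of the equation $\mathcal K\hat X=-\hat c$ gives $\hat X_{\rm fast}=2u\hat\sigma+O(\epsilon)$. Using Eq.~\eqref{eq:Ksigma}, the slow part then reads
\begin{equation}
\epsilon^2\mathcal K_0\hat X_{\rm slow}=-\epsilon\,U_\theta\hat c_0+O(\epsilon^2),\qquad U_\theta=1-2\cos2\theta\;uu^T\Sigma .
\end{equation}
So $\hat X_{\rm slow}=U_\theta\hat X_0/\epsilon+O(1)$. Since $\hat X_{\rm slow}$ commutes with $\hat\sigma^\dagger$,
\begin{equation}
\Gamma=1-U_\theta(1-\Gamma_0)-2\cos2\theta\;uu^T\Sigma+O(\epsilon)=U_\theta\Gamma_0+O(\epsilon).
\end{equation}

Start from the trivial device, for which $\Gamma=1$. Add $m$ atoms in turn, with $\theta$ alternating between $\pi/8$ and $-\pi/8$, taking $\epsilon$ sufficiently small at each step. Then $\Gamma$ comes arbitrarily close to the $m$-fold product $\cdots UU^TU$, where
\begin{equation}
U=U_{\pi/8}=U_{-\pi/8}^T=\frac12\begin{pmatrix}1-\sqrt2&1\\-1&1+\sqrt2\end{pmatrix}.
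\end{equation}
This matrix has rank one and $\Tr U^TU=2$, so $UU^TU=2U$. For $m=2k+1$ the product is $2^kU$, with $U_{12}=\frac12$. For $m=2k$ it is $2^{k-1}U^TU$, with $(U^TU)_{12}=-1/\sqrt2$. In both cases $|\Gamma_{12}|^2\to2^{m-3}$, and Eq.~\eqref{eq:CGamma} gives the lower bound in Eq.~\eqref{eq:cap}.

\end{document}
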